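# Towers of class two groups and derived lengths of maximal subgroups

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $d(G)$ denote the derived length of a finite soluble group $G$. If $M$ is a maximal subgroup of $G$, we call $d(G)-d(M)$ the *gap* of $M$. In Problem 17.91 of the Kourovka Notebook [5], Monakhov asks whether the gap is bounded by an absolute constant, and what the least such constant is. For the Fitting height in place of the derived length, Doerk [2] proved that the constant $2$ suffices. Our main purpose is to construct groups which show that for the derived length there is no such constant. We know of no earlier answer to the question.

A small example shows what has to be overcome. The group $\mathrm{GL}_2(\mathbf F_3)$ has derived length $4$, and its Sylow $2$-subgroups are maximal and metabelian, so they have gap $2$. In the extraspecial towers of Glasby and Howlett [3] this group is extended repeatedly by extraspecial groups, and each new layer raises the derived length by $2$. One would like a layer which raises the derived length of the maximal subgroup by less. However, if the action on an extraspecial layer is faithful, coprime and trivial on the centre, then the layer adds exactly $2$ to the derived length of every subgroup, and the gap does not change.

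Our construction resembles the inductive process of [3], in which one chooses a module for the group already constructed, builds a group $E(f)$ of class two from a bilinear map $f$ on that module, and forms the split extension. Here, however, $f$ takes its values in a module rather than in the ground field. A layer of this kind can be placed under a direct product $X\times Y$, and it then compares the derived lengths of the two projections of a subgroup. It adds $2$ if they are equal, and otherwise adds only $1$ to the larger. Derived length ordinarily records the maximum over the factors of a direct product. We show that a triangular array of these layers makes it record the minimum.

This gives complete control over the subgroups containing a normal subgroup. For any finite soluble group $Q$ and any prime $p$, Theorem 5.1 determines, up to an additive constant, all the functions $H\mapsto d(H\ltimes P)$ on the subgroups of $Q$ which arise from an action of $Q$ on a $p$-group $P$. In particular, the obvious bound for the gap of $M$, namely the derived length of $G$ modulo the core of $M$, is attained for every possible quotient (Theorem 6.1). Every positive integer is a gap, even when $M$ is a Sylow subgroup, and the gap is also unbounded in primitive linear groups.

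In the last section we compare the gap with $d(M)$. The elementary estimate is $d(G)\le 2d(M)+1$. We improve it to $d(G)\le 1.721\,d(M)+O(1)$, and a second construction gives groups of arbitrarily large derived length with $d(G)\ge 1.61\,d(M)$. We have not determined the best coefficient.

## 2. Basic properties of derived length

All groups are finite and soluble, apart from ambient classical and symmetric groups, and all actions are on the right. We write $G^{(j)}$ for the $j$th derived group, with $d(1)=0$. Standard facts about commutators, coprime action and Clifford's theorem may be found in [4]. We shall use the following without comment.

1. The derived length of a subgroup of a direct product is the largest of the derived lengths of its projections.
2. If $K$ is normal in $G$ and $H_1,H_2\le G$, then $[K,H_1]$ is normal in $K$, and $[K,\langle H_1,H_2\rangle]=[K,H_1][K,H_2]$.
3. If $N$ is a product of normal subgroups $N_i$, then $N^{(e)}$ is the product of the subgroups $(N_{i_1}\cdots N_{i_r})^{(e)}$ with $r=2^e$. This follows from the rule $[AB,C]=[A,C][B,C]$ for normal subgroups.

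We also need the derived series of a wreath product. The next two results are probably well known, but since the action need not be regular or coprime we give proofs.

**2.1 Lemma.** *Let $H$ be a transitive permutation group on $\Omega$, let $\delta=d(H)$, and let $p$ be a prime. Define $U_0=\mathbf F_p\Omega$ and $U_{j+1}=[U_j,H^{(j)}]$. Then $U_\delta\ne0$.*

*Proof.* Let $P=H^{(j)}$ be the first term of the derived series which is a $p$-group (possibly trivial), put $i=\delta-j$, and fix $w\in\Omega$. For $0\le l<i$ the group $P^{(l)}$ is a nontrivial normal subgroup of $H$, so it does not fix $w$. Since it is a $p$-group, its derived group is intransitive on $wP^{(l)}$. Choose $x_l\in P^{(l)}$ with $wx_l^{-1}\notin wP^{(l+1)}$, and let $\Sigma$ be the set of points
$$w\,x_{i-1}^{-\epsilon_{i-1}}\cdots x_1^{-\epsilon_1}x_0^{-\epsilon_0}\qquad(\epsilon_0,\dots,\epsilon_{i-1}\in\{0,1\}).$$
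Two such expressions give points in the same $P^{(l)}$-orbit if and only if they agree in $\epsilon_0,\dots,\epsilon_{l-1}$. Thus the $2^i$ points are distinct, and the orbits of the groups $P^{(l)}$ make $\Sigma$ the set of leaves of a binary rooted tree. Since $H$ permutes these orbits, any subgroup of $H$ which leaves $\Sigma$ invariant induces a $2$-group on it.

Put $a=(x_0-1)(x_1-1)\cdots(x_{i-1}-1)$, so that $U_ja\subseteq U_\delta$. For $u\in\Omega$, the coefficient of $w$ in $ua$ is $\pm1$ if $u\in\Sigma$ and is $0$ otherwise. This proves the lemma when $j=0$.

Suppose that $j>0$ and $U_\delta=0$. The $p'$-elements $t$ of $H^{(j-1)}$ generate a nontrivial normal subgroup $T$ of $H$. For each such $t$ we have $[U_0,t]=[U_0,t,t]$, whence $[U_0,t]\subseteq U_j$. So $uta=ua$ for all $u\in\Omega$, and therefore $\Sigma$ is $T$-invariant. The length of the orbit $wT$ is then a power of $2$. It is also a power of $p$, since $wT$ is a block contained in $wP$, and it is not $1$. Hence $p=2$. But now $T$ is generated by elements of odd order, so it acts trivially on $\Sigma$, a contradiction. ∎

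Suppose that $H$ acts on a set $\Omega$, and that groups $A_v$ $(v\in\Omega)$ are given with $A_{vh}=A_v$ for all $h\in H$. Then $H$ acts on $A=\prod_vA_v$ by permuting coordinates. Let $\delta_v(H)$ be the least $j$ such that $H^{(j)}$ fixes $v$.

**2.2 Proposition.** *If $k\ge d(H)$ then $(H\ltimes A)^{(k)}$ lies in $A$, and its projection to $A_v$ is $A_v^{(k-\delta_v(H))}$. In particular, derived length is additive for wreath products with transitive permutation groups.*

*Proof.* The first assertion is clear. For the second we may factor out the coordinates outside $vH$ and the kernel of $H$ on $vH$. So we may assume that $H$ is faithful and transitive, with derived length $\delta=\delta_v(H)$. It suffices to show that $(H\ltimes A)^{(\delta)}$ projects onto $A_v$. Its projection is a normal subgroup, and is the same in every coordinate. If it is proper then it lies in a normal subgroup of some prime index $p$. It follows that $H\ltimes\mathbf F_p\Omega$ has derived length at most $\delta$, contrary to 2.1. ∎

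## 3. Adding a layer

Fix a prime $p$. Let $\Lambda=\mathbf F_p$ if $p$ is odd and $\Lambda=\mathbf Z/8\mathbf Z$ if $p=2$, so that $4\ne0$ in $\Lambda$.

Let $X$ and $Y$ be $p$-groups. Put $V=\Lambda X\oplus\Lambda Y$ and $Z=\Lambda X\otimes_\Lambda\Lambda Y$, and define a bilinear map $f\colon V\times V\to Z$ by
$$f((u_1,w_1),(u_2,w_2))=u_1\otimes w_2.$$
As in [3, Section 2], the rule
$$(v_1,z_1)(v_2,z_2)=(v_1+v_2,\;z_1+z_2+f(v_1,v_2))$$
makes $V\times Z$ a group $E(f)$ of class two. We write its elements as triples $(u,w,z)$. The group $X\times Y$ acts on $V$ and $Z$ by right multiplication, and $f$ is equivariant, so we may form the $p$-group
$$X\circ Y=(X\times Y)\ltimes E(f).$$
The subgroups $E_X=\{(u,0,z)\}$ and $E_Y=\{(0,w,z)\}$ are abelian and normal, and
$$[(u,0,z_1),(0,w,z_2)]=(0,0,u\otimes w).\tag{†}$$
Furthermore $(X\circ Y)/Z\cong(X\ltimes\Lambda X)\times(Y\ltimes\Lambda Y)$.

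**3.1 Proposition.** *Let $N$ be a subgroup of $X\circ Y$ which is normalized by $E(f)$, and suppose that its images in $X$ and $Y$ have derived lengths $a\ge1$ and $b\ge1$. Then*
$$d(N)=\begin{cases}\max(a,b)+1&\text{if }a\ne b,\\ a+2&\text{if }a=b.\end{cases}$$

*Proof.* Suppose that $a\le b$; the other case is similar. Then $N^{(b)}\le E(f)$, so $d(N)\le b+2$. If $a<b$ then $N^{(b)}$ has trivial image in $X\ltimes\Lambda X$. It therefore lies in the abelian group $E_Y$, and $d(N)\le b+1$.

For the lower bounds, let $N_X$ be the image of $N$ in $X$. For $0\le j<a$ choose $g_j\in N^{(j)}$ whose image $x_j$ in $X$ does not lie in $N_X^{(j+1)}$. Define
$$c_0=[(1,0,0),g_0],\qquad c_{j+1}=[c_j,g_j]\quad(0\le j<a).$$
Since $E(f)$ normalizes $N$ we have $c_0\in N$, and so $c_j\in N^{(j)}\cap E_X$ for each $j$. The first component of $c_a$ is
$$u=(x_0-1)^2(x_1-1)\cdots(x_{a-1}-1).$$
The terms of $u$ in the coset $x_0N_X'$ are those of $-2x_0(x_1-1)\cdots(x_{a-1}-1)$. By the choice of the $x_j$, a product $x_1^{\epsilon_1}\cdots x_{a-1}^{\epsilon_{a-1}}$ with exponents $0$ or $1$ is trivial only when all the exponents are $0$. Hence the coefficient of $x_0$ in $u$ is $\pm2$.

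In the same way, $N^{(b)}\cap E_Y$ contains an element whose second component $w$ has a coefficient $\pm2$. Thus $d(N)\ge b+1$. Moreover $u\otimes w$ has a coefficient $\pm4$, and so is nonzero. If $a=b$ then (†) shows that $N^{(a)}$ is not abelian. ∎

Apart from a shift by $1$, this is the rule which defines the Horton–Strahler number of a binary tree [7].

## 4. Towers which record a minimum

For integers $a$ and $b$ define
$$a*b=\max(a-1,\;b-1,\;\min(a,b)).$$
The conclusion of 3.1 is then that $d(N)=(a*b)+2$. The operation $*$ is nondecreasing in each argument, and $(a+c)*(b+c)=(a*b)+c$. We assign a value to each nonempty finite sequence of integers by
$$\langle a_1\rangle=a_1,\qquad\langle a_1,\dots,a_n\rangle=\langle a_1,\dots,a_{n-1}\rangle*\langle a_2,\dots,a_n\rangle.$$

**4.1 Lemma.** *Let $h\ge1$. Suppose that $a\le a_i\le a+h$ for all $i$, and that some $h$ consecutive terms are equal to $a$. Then $\langle a_1,\dots,a_n\rangle=a$.*

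*Proof.* The value is at least $a$, by monotonicity. Mark $h$ consecutive terms equal to $a$. We prove, by induction on its length, that a segment containing exactly $j$ marked terms has value at most $a+h-j$.

This is clear for a single term. If both ends of the segment are marked then all its terms equal $a$, and its value is $a$. Otherwise, of the two segments obtained by deleting an end, one contains $j$ marked terms and the other at least $j-1$. The value is then at most
$$(a+h-j)*(a+h-j+1)=a+h-j.$$
Applying this to the whole sequence, for which $j=h$, completes the proof. ∎

We now apply the same recursion to $p$-groups, defining
$$T(X_1)=X_1,\qquad T(X_1,\dots,X_n)=T(X_1,\dots,X_{n-1})\circ T(X_2,\dots,X_n).$$
In $T=T(X_1,\dots,X_n)$ the layers $E(f)$ which have been adjoined generate a normal subgroup $C$. The quotient $T/C$ is a direct product of $2^{n-1}$ groups, each a copy of some $X_i$, and every index $i$ occurs.

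Suppose that $N\le T$ is normalized by $C$, and that its image in every copy of $X_i$ has derived length $a_i\ge1$. If $n>1$, the images of $N$ in $T(X_1,\dots,X_{n-1})$ and $T(X_2,\dots,X_n)$ satisfy the corresponding hypotheses. So 3.1 and induction give
$$d(N)=\langle a_1,\dots,a_n\rangle+2(n-1).\tag{‡}$$

**4.2 Theorem.** *Let $A=A_1\times\cdots\times A_r$ be a direct product of nontrivial $p$-groups. There exist a $p$-group $L$, an epimorphism $\pi\colon L\to A$ and an integer $n_0$ such that*
$$d(N)=n_0+\min_i d(N_i)$$
*for every normal subgroup $N$ of $L$ whose images $N_i$ in the groups $A_i$ are all nontrivial.*

*Proof.* Let $h=d(A)$. Form $T$ from the sequence consisting of $h$ copies of $A_1$, followed by $h$ copies of $A_2$, and so on. Embed $A$ in $T/C$ by mapping each $A_i$ diagonally into all its copies, and let $L$ be the preimage of $A$ in $T$. A normal subgroup of $L$ is normalized by $C$, so (‡) and 4.1 give the result with $n_0=2(rh-1)$. ∎

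## 5. Prescribing derived lengths

Let $Q$ be a group. An integer-valued function $\varphi$ on the set of subgroups of $Q$ will be called *admissible* if

1. $\varphi(H^x)=\varphi(H)$ for all $x\in Q$;
2. $\varphi(H_1)\le\varphi(H_2)$ whenever $H_1\le H_2$;
3. $\varphi(H)\le\varphi(H')+1$.

For any epimorphism $G\to Q$, the derived length of the preimage of $H$ is clearly an admissible function of $H$. Apart from an additive constant, there is no other restriction.

**5.1 Theorem.** *Let $Q$ be a finite soluble group, $\varphi$ an admissible function on its subgroups, and $p$ a prime. Then there exist a $p$-group $P$ on which $Q$ acts, and an integer $n$, such that*
$$d(H\ltimes P)=n+\varphi(H)\qquad\text{for all }H\le Q.$$

*Proof.* We may assume that $\varphi(1)=0$, so that $\varphi$ is nonnegative. Put $k=d(Q)$. Let $\Omega$ be a finite $Q$-set in which every subgroup of $Q$ occurs as a point stabilizer $Q_v$. If $H\le Q$ and $\delta=\delta_v(H)$, then conditions (3) and (2) give
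$$\varphi(H)\le\delta+\varphi(H^{(\delta)})\le\delta+\varphi(Q_v),$$
with equality when $Q_v=H$. Hence
$$\varphi(H)=\min_{v\in\Omega}\bigl(\delta_v(H)+\varphi(Q_v)\bigr).\tag{$*$}$$

Choose $p$-groups $A_v$ of derived length $k+1+\varphi(Q_v)$. By condition (1) we may take $A_v$ to depend only on the orbit of $v$, so that $Q$ acts on $A=\prod_vA_v$. Let $L$, $\pi$ and $n_0$ be given by 4.2.

The action of $Q$ on $A$ need not lift to $L$, so we use one copy of $L$ for each element of $Q$. Define
$$P=\{\,(l_q)_{q\in Q}\in L^Q\mid \pi(l_q)=\pi(l_1)^q\text{ for all }q\in Q\,\}.$$
This is a $p$-group, and $Q$ acts on it by the rule $(l^x)_q=l_{xq}$. Each coordinate projection $P\to L$ is surjective, and $l\mapsto\pi(l_1)$ is a $Q$-equivariant epimorphism $P\to A$.

Let $H\le Q$. Then $N=(H\ltimes P)^{(k)}$ is a normal subgroup of $P$, and its image in $A$ is $D=(H\ltimes A)^{(k)}$. By 2.2 the projection of $D$ to $A_v$ has derived length
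$$d(A_v)-(k-\delta_v(H))=1+\delta_v(H)+\varphi(Q_v).$$
These numbers are positive, and by $(*)$ the least of them is $1+\varphi(H)$.

The projection of $N$ to the coordinate $q$ is a normal subgroup of $L$ whose image under $\pi$ is $D^q$. The projections of $D^q$ to the groups $A_v$ are those of $D$ in a different order. So, by 4.2, every coordinate projection of $N$ has derived length $n_0+1+\varphi(H)$. The same is therefore true of $N$, and
$$d(H\ltimes P)=k+n_0+1+\varphi(H).\qquad∎$$

## 6. Maximal subgroups

If $M\le G$ and $K$ is the core of $M$, then
$$d(G)\le d(G/K)+d(K)\le d(G/K)+d(M).$$
This bound cannot be improved for any choice of $G/K$ and $M/K$.

**6.1 Theorem.** *Let $Q$ be a finite soluble group, $H_0$ a subgroup with trivial core, and $p$ a prime. There is a $p$-group $P$ on which $Q$ acts such that*
$$d(Q\ltimes P)-d(H_0\ltimes P)=d(Q).$$

*Proof.* Let $\varphi(H)$ be the least $j$ such that $H^{(j)}$ lies in a conjugate of $H_0$. This function is admissible, and $\varphi(H_0)=0$. Since the groups $Q^{(j)}$ are normal in $Q$, we have $\varphi(Q)=d(Q)$. Now apply 5.1. ∎

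For example, let $p$ and $q$ be distinct primes and let $s\ge1$. A Sylow $p$-subgroup $X$ of the symmetric group of degree $p^{s-1}$ has derived length $s-1$ and cyclic centre, so it has a faithful irreducible module $V$ over $\mathbf F_q$. The group $Q=X\ltimes V$ has derived length $s$, and $X$ is a maximal subgroup with trivial core. By 6.1 there is a $\{p,q\}$-group
$$G=(X\ltimes V)\ltimes P$$
in which the Sylow $p$-subgroup $X\ltimes P$ is maximal and has gap exactly $s$. This answers Monakhov's question in the negative, even for groups of odd order and Fitting height at most $3$.

One further layer, this time extraspecial as in [3], carries the result over to primitive linear groups.

**6.2 Proposition.** *For every $s$ there is a finite soluble primitive linear group over $\mathbf C$ which has a maximal subgroup of gap at least $s$.*

*Proof.* We may assume that $s\ge2$. Let $G$ be a group of least order having a maximal subgroup $M$ of gap at least $s$; note that $M\ne1$. Let $N$ be a minimal normal subgroup. If $d(G/N)=d(G)$ then $MN\ne G$, so $N\le M$ and $G/N$ is a smaller example. Hence $N$ contains the last nontrivial derived group of $G$. So $N$ is the only minimal normal subgroup, and $G$ has a faithful irreducible complex character.

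Choose a prime $q\equiv-1\pmod{2|G|}$. Reduction modulo $q$ gives a faithful absolutely irreducible module $V$ over $\mathbf F_{q^2}$. Since $x\mapsto x^q$ inverts the $|G|$th roots of unity, $G$ preserves a nondegenerate Hermitian form on $V$. Let $C$ be the group of scalars of order $q+1$. Replacing $G$ and $M$ by $GC$ and $MC$ changes neither the derived lengths nor the maximality of $M$, and makes $V$ irreducible over $\mathbf F_q$.

Let $E$ be the extraspecial $q$-group with $E/Z(E)=V$ obtained from the Hermitian form as in [3, Section 4]. Suppose that $1\ne H\le G$, and let $X$ be the last nontrivial derived group of $H$. By coprime action, $(H\ltimes E)^{(d(H))}$ is a subgroup of $E$ whose image in $V$ contains $[V,X]$, and $[V,X]$ is nonzero and nondegenerate for the commutator form. Hence $d(H\ltimes E)=d(H)+2$. In particular the maximal subgroup $M\ltimes E$ of $G\ltimes E$ has the same gap as $M$.

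The Weil representation [3, Sections 5 and 6] extends a faithful irreducible representation of $E$, of degree $|V|^{1/2}$, to $G\ltimes E$. Its kernel centralizes $E$ and meets $E$ trivially, and so is trivial. A maximal subgroup of $G\ltimes E$ of $q$-power index contains $\Phi(E)=Z(E)$ and complements $V$, so it has index $|V|$. Thus no proper subgroup has index dividing $|V|^{1/2}$, and the representation is primitive. ∎

## 7. The size of the gap

In the groups constructed so far, $d(M)$ is much larger than the gap. We now show that the gap can be a fixed proportion of $d(M)$, and we bound that proportion. Put
$$\alpha=5/\log_29=1.577\ldots.$$
By a theorem of Newman [6] (see also Dixon [1]), there is a constant $c_0\ge0$ such that every soluble linear group of degree $n$, over any field, has derived length at most $\alpha\log_2n+c_0$.

Let $R$ be a nontrivial absolutely irreducible soluble subgroup of $\mathrm{GL}(W)$, where $W$ has dimension $w$ over $\mathbf F_2$. Put $k=d(R)$ and $e=\lfloor\log_2w\rfloor+2$, so that $w<2^{e-1}$. Let $F$ be an $\mathbf F_2$-space of dimension $2^{k+e-2}$, and let $C\le\mathrm{GL}(F)$ be a Singer cycle, that is, the multiplicative group of a field structure on $F$.

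The group $R\times C$ acts on $U=W\oplus F$, and $v\in V=\mathrm{Hom}(W,F)$ acts by $(x,y)\mapsto(x,y+xv)$. Together these generate
$$Q=(R\times C)\ltimes V\le\mathrm{GL}(U).$$
The $C$-invariant subgroups of $V\cong W^*\otimes F$ are its subspaces over the field $F$. As $R$ is absolutely irreducible, $V$ is irreducible for $R\times C$, and so $R\times C$ is maximal in $Q$.

Let $S$ be the exterior algebra of $U$, which is commutative since the characteristic is $2$, and let $\mathfrak m=US$. For an ideal $\mathfrak a\subseteq\mathfrak m$, let $\Gamma(\mathfrak a)$ be the group of $3\times3$ matrices over $S$ which are congruent to the identity modulo $\mathfrak a$. It is a $2$-group, and $\Gamma(\mathfrak a)'\le\Gamma(\mathfrak a^2)$.

**7.1 Proposition.** *The group $G=Q\ltimes\Gamma(\mathfrak m)$ and its maximal subgroup $M=(R\times C)\ltimes\Gamma(\mathfrak m)$ satisfy $d(G)\ge2k+e$ and $d(M)\le k+e$.*

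*Proof.* For $j<k$, irreducibility gives $[W,R^{(j)}]=W$ and $[V,R^{(j)}]=V$. Hence $R^{(j)}V\le Q^{(j)}$ for $j\le k$. Since $[U,V]=F$, it follows that $[U,Q^{(j)}]=U$ for $j<k$.

Let $\varepsilon_{il}$ denote the matrix units. For $i\ne l$ the matrices $1+u\varepsilon_{il}$ $(u\in U)$ form a $Q$-invariant subgroup isomorphic to the module $U$. By the previous paragraph this subgroup lies in $G^{(k)}$, and $1+y\varepsilon_{il}\in G^{(k+1)}$ for all $y\in F$. Now
$$[1+x\varepsilon_{ij},\,1+y\varepsilon_{jl}]=1+xy\,\varepsilon_{il}$$
for distinct $i,j,l$ and all $x,y\in S$. So $G^{(k+1+n)}$ contains $1+y_1\cdots y_{2^n}\varepsilon_{il}$ for all $y_1,\dots,y_{2^n}\in F$, the product being taken in $S$. Taking $n=k+e-2$ and a basis of $F$ shows that $G^{(2k+e-1)}\ne1$.

On the other hand, $\Gamma(WS)$ is normal in $M$, and $R$ acts trivially on $S/WS$. Hence $R$ is a direct factor of $M/\Gamma(WS)$. Since $C$ is abelian,
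$$M^{(k)}\le\Gamma(\mathfrak m)^{(k-1)}\,\Gamma(WS)\le\Gamma(WS+\mathfrak b),\qquad\text{where }\mathfrak b=(FS)^{2^{k-1}}.$$
The dimensions of $W$ and $F$ give $(WS)^{2^{e-1}}=0$ and $\mathfrak b^{2^{e-1}+1}=0$. Therefore $(WS+\mathfrak b)^{2^e}=0$, and $M^{(k+e)}=1$. ∎

We turn to the upper bound. Let $M$ be a maximal subgroup of an arbitrary finite soluble group $G$, and let $K$ be its core. Then $G/K=(M/K)\ltimes V$, where $V$ is a faithful irreducible module for $M/K$ over a prime field. We now put
$$m=d(M),\qquad k=d(M/K),\qquad e=m-k+1,$$
and let $t$ be the least integer greater than $\alpha e+c_0$. Thus a soluble linear group of derived length $t$ has degree greater than $2^e$.

**7.2 Proposition.** *With this notation, $d(G)-m\le\min(k+1,\;e+t+2)$.*

*Proof.* The bound $k+1$ follows from the inequality at the start of Section 6. So we may assume that $t\le k$. Put $R=M^{(k-t)}$ and $Y=M^{(k-1)}$, so that $Y\le R$ and $d(Y)=e$. Both subgroups are normal in $M$. In particular they are normalized by $K$, so the conjugates $R^u$ and $Y^u$ are well defined for $u\in V$.

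By Clifford's theorem, $V$ is a direct sum of conjugate irreducible $R$-modules. The groups induced by $R$ on these are isomorphic, so each has derived length $d(RK/K)=t$. Hence each irreducible $R$-submodule has dimension greater than $2^e$ over its endomorphism field. This dimension is its multiplicity in the regular module of the semisimple algebra which $R$ spans in $\mathrm{End}(V)$. Consequently any sum of $2^e$ irreducible $R$-submodules of $V$ is a cyclic module.

For an $R$-submodule $U$ of $V$ define $B(U)=\langle R^u\mid u\in U\rangle$. We claim that if $u_1,\dots,u_n$ generate $U$ as a module, then
$$B(U)=\langle R,Y^{u_1},\dots,Y^{u_n}\rangle.$$
Let $B$ be the right-hand side, which is clearly contained in $B(U)$. Its image in $G/K$ contains the $R$-submodule generated by the groups $[u_i,Y]$. As $Y$ is normal in $R$, this submodule is $[U,Y]$. By Clifford's theorem $V$ is a sum of nontrivial irreducible $Y$-modules, so $[U,Y]=U$. Thus every $u\in U$ has a preimage in $B$, and $R^u\le B$. This proves the claim.

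It follows that the normal subgroups $I(U)=[K,B(U)]$ of $K$ satisfy
$$I(U)=[K,R]\,[K,Y^{u_1}]\cdots[K,Y^{u_n}].$$
This has two consequences. First, $I(U_1+U_2)=I(U_1)I(U_2)$. Secondly, if $U$ is cyclic then $I(U)^{(e)}\le[K,R]$, because $[K,Y^u]\le Y^u$ and $d(Y)=e$. Now $I(V)$ is the product of the groups $I(U)$ with $U$ irreducible, and a product of $2^e$ of these has the form $I(U)$ with $U$ cyclic. Therefore
$$I(V)^{(e)}\le[K,R]\le R,$$
and so $d(I(V))\le e+m-k+t$.

Finally, $J=B(V)$ is the normal closure of $R$ in $G$. Its image in $G/K$ contains $V$, so $G=MJ$ and $G/J$ is a quotient of $M/R$. Hence $G^{(k+1)}\le J\cap K$, and $G^{(k+2)}\le[K,J]=I(V)$. We conclude that
$$d(G)\le(k+2)+(e+m-k+t)=m+e+t+2.\qquad∎$$

**7.3 Theorem.** *There is an absolute constant $c$ such that*
$$d(G)-d(M)\le\frac{\alpha+1}{\alpha+2}\,d(M)+c$$
*for every maximal subgroup $M$ of a finite soluble group $G$. There are examples, with $d(M)$ arbitrarily large, in which*
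$$d(G)-d(M)\ge\frac{\alpha}{\alpha+1}\,\bigl(d(M)-2\bigr).$$

*Proof.* Let $s$ be the gap. By 7.2 we have
$$s\le m+2-e\qquad\text{and}\qquad s\le(\alpha+1)e+c_0+3.$$
Eliminating $e$ gives $(\alpha+2)s\le(\alpha+1)(m+2)+c_0+3$, which proves the first assertion.

For the second we use the familiar linear groups of large derived length (cf. [1], [6]). The affine group $\mathrm{AGL}_2(\mathbf F_3)$ has degree $9$ and derived length $5$. Let $H$ be its $n$th wreath power, acting on $9^n$ points, and let $R=\mathrm{GL}_2(\mathbf F_2)\wr H$. This group is absolutely irreducible of degree $w=2\cdot9^n$ over $\mathbf F_2$, and by 2.2 its derived length is $k=5n+2$. In 7.1 we then have $e\le n\log_29+3\le k/\alpha+2$. So the gap is at least $k$, while $k\le d(M)\le k(\alpha+1)/\alpha+2$. ∎

The two coefficients in 7.3 are approximately $0.720$ and $0.612$. The case $n=1$ of the last construction uses $R=\mathrm{GL}_2(\mathbf F_2)\wr\mathrm{AGL}_2(\mathbf F_3)$, and gives a group of derived length at least $20$ with a maximal subgroup of derived length at most $13$.
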